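\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{defn}[theorem]{Definition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\one{{\bf 1}}
\def\eps{\varepsilon}
\def\HH{{\cal H}^1}
\def\intr{{\rm int}\,}
\def\ed{\stackrel{d}{=}}
\def\pf{\noindent{\sc Proof:} }
\def\endpf{\hfill\rule{0.5em}{0.5em}\vskip .2in}

\begin{document}

\title{Which Values Can A Self-Similar Process Miss?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a real process with stationary increments which is self-similar
with exponent $H>0$. Must the law of $X_1$ have connected support? This
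question goes back to O'Brien and Vervaat (1983). We show that the answer is
no for every $H\ne1$, and we determine which intervals can be gaps. For $H>1$
every bounded open interval can be a gap. In fact, a closed set with bounded
complement is the support of some $X_1$ if and only if each of its nonzero
points is a limit of interior points. For $H<1$ an interval $(a,b)$ can be a
gap if and only if $ab>0$, and there may be infinitely many gaps. For $H=1$
the support is the whole line unless $X_t=tX_1$. We conjecture that for $H<1$,
as for $H>1$, each nonzero point of the support is a limit of interior points.
\end{abstract}

\section{Introduction}

\begin{quotation}
{\footnotesize\it
`Is there any point to which you would wish to draw my attention?'

`To the curious incident of the dog in the night-time.'

`The dog did nothing in the night-time.'

`That was the curious incident,' remarked Sherlock Holmes.}

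\vspace{.1in}\noindent{\small A. Conan Doyle, {\em Silver Blaze}.}
\end{quotation}

\noindent
A nondegenerate limit law for normalized sums of i.i.d.\ variables is stable,
so its support is a line or a half-line. If the summands are only stationary,
the place of the stable processes is taken by self-similar processes with
stationary increments \cite{lam62,EM02}. Can the value of such a process at
time 1 avoid an interval, and yet fall on either side of it with positive
probability?

There is reason to expect that it cannot. A given rise of the path is large by
the standard of short time lags and small by the standard of long ones, so one
expects it to be seen at every size in between. We will show that a rise can
be hidden at the intermediate lags by the parts of the path around it. This
can be done for every scaling exponent except 1.

A real process $X=(X_t,t\ge0)$ is called {\em $H$-sssi}, where $H>0$, if
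$$
(X_{ct},t\ge0)\ed(c^HX_t,t\ge0)\quad\mbox{and}\quad
(X_{u+t}-X_u,t\ge0)\ed(X_t,t\ge0)
$$
for all $c,u>0$, in the sense of finite-dimensional distributions. Such a
process is continuous in probability, and we always use a jointly measurable
version. Write $S=S(X)$ for the closed support of the law of $X_1$. A {\em
gap} is a bounded component of $\R\setminus S$. Call $X$ {\em linear} if
$X_t=tX_1$ a.s.\ for each $t$. When $H=1$, linear processes allow $X_1$ to
have any law at all. When $H\ne1$, only the zero process is linear.

For $s<t$ the variable
$$
Q(s,t):=\frac{X_t-X_s}{(t-s)^H}
$$
has the law of $X_1$. So for each Borel set $B$,
\begin{equation}\label{eq:occ}
\P(X_1\in B)=2\,\E\,\big|\{(s,t):0<s<t<1,\ Q(s,t)\in B\}\big| ,
\end{equation}
where $|\cdot|$ is Lebesgue measure. In other words, the law of $X_1$ is the
mean occupation measure of the chords of the graph of $X$, projected along the
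orbits of the dilations $(t,x)\mapsto(ct,c^Hx)$. A gap is a range of
directions, curved if $H\ne1$, in which the graph never sees itself.

\begin{question}\label{q1}
Is $S(X)$ connected for every non-linear $H$-sssi process $X$? If not, which
intervals can be gaps?
\end{question}

The general study of the law of $X_1$ was begun by O'Brien and Vervaat
\cite{OV83}. They showed that it has no atoms outside trivial cases, bounded
the concentration function of $\log X_1^+$ for $H\ne1$, gave lower bounds on
the tails for $H>1$, and obtained partial results on the connectedness of $S$.
To our knowledge Question~\ref{q1} has remained open since then. In particular
we know of no earlier example, for $H\neq1$, of a gap away from the origin.
Here is the answer.

\begin{theorem}\label{th:gap}
Let $H>0$ and $a<b$. The interval $(a,b)$ is a gap of some non-linear $H$-sssi
process if and only if either $H>1$, or $H<1$ and $ab>0$.
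\end{theorem}

This is an immediate consequence of three more precise statements, together
with the symmetry $X\mapsto-X$.

\begin{theorem}\label{th:big}
Let $H>1$.
\begin{enumerate}
\item[(i)] For every $H$-sssi process,
$S\setminus\{0\}\subseteq\overline{\intr S}$.
\item[(ii)] If $F\subseteq\R$ is closed, $\R\setminus F$ is bounded and
$F\setminus\{0\}\subseteq\overline{\intr F}$, then $F=S(X)$ for some $H$-sssi
process $X$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:small}
Let $0<H<1$.
\begin{enumerate}
\item[(i)] For every nonzero $H$-sssi process, $S$ accumulates at $0$ from
both sides.
\item[(ii)] If $F=\overline{\intr F}$ and $\R\setminus F$ is contained in a
compact subinterval of $(0,\infty)$, then $F=S(X)$ for some $H$-sssi process
$X$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:one}
If $X$ is $1$-sssi and not linear, then $S=\R$.
\end{theorem}

The examples all come from one lacunary series, which is set up in
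Section~\ref{sec:sums} and specialized in Sections~\ref{sec:big}
and~\ref{sec:small}. Series of this kind are familiar from the
Weierstrass--Mandelbrot function \cite{BL80}, and randomly shifted $m$-adic
lattices were used to build $H$-sssi processes by O'Brien and Vervaat
\cite{OV85}. What is new here is the choice of the periodic function. The
restrictions on $S$ are proved in Section~\ref{sec:restr}. For $H\ge1$ they
rest on the rectifiability of the graph of $X$. Theorem~\ref{th:one} may be
compared with Vervaat's theorem \cite{V85} that a $1$-sssi process with
$\E|X_1|<\infty$ is linear. We know \cite{OV83} only through its summary, so
some of the restrictions, notably Theorem~\ref{th:small}(i), may overlap with
the partial results obtained there.

For $H<1$ we determine the possible gaps, but we do not have a full
description of the possible supports. The proof of Theorem~\ref{th:big}(i)
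does not apply, because the graph is then steep at small scales. We expect the
conclusion to survive.

\begin{conjecture}
If $0<H<1$, then $S\setminus\{0\}\subseteq\overline{\intr S}$ for every
$H$-sssi process.
\end{conjecture}

\noindent{\bf Remark.} For $H\ne1$, a process with a gap $(a,b)$, $a>0$,
cannot have continuous paths. If it did, then $Q$ would be continuous on the
connected set $\{s<t\}$, so almost every path would satisfy either $Q\le a$
everywhere or $Q\ge b$ everywhere. Cut $[0,1]$ into $n$ equal parts. The first
alternative gives $X_1\le an^{1-H}$ for all $n$, and the second gives
$X_1\ge bn^{1-H}$ for all $n$. Thus $\P(0<X_1\le a)=0$ if $H>1$, and
$\P(X_1\ge b)=0$ if $H<1$. This contradicts $a,b\in S$. Our examples have
right-continuous paths with left limits.

\section{Lacunary sums}\label{sec:sums}

Two operations preserve the class of $H$-sssi processes. One is multiplication
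by an independent random variable. The other is {\em mixing}: given countably
many processes, choose one of them by an independent index which takes each
value with positive probability. The support of a mixture is the closure of
the union of the supports. So our task is to place some mass in a prescribed
small interval while controlling where the rest goes.

Fix $H\ne1$, an integer $m\ge2$, and a function $\varphi:\R\to\R$ with period
$P>0$ of the form
$$
\varphi(x)=W(x)+\sigma x ,
$$
where $W$ is a right-continuous step function with $n$ jumps in each period.
If $H>1$ we require $\sigma=0$. Let $U=(U_k,k\in\Z)$ have the Haar
distribution on the compact group
$$
G:=\{u\in(\R/P\Z)^{\Z}:\ u_k=m\,u_{k+1}\mbox{ for all }k\}.
$$
Each $U_k$ is uniform on $\R/P\Z$. Given $U_k$, the variable $U_{k+j}$ is
therefore uniform on a set of $m^j$ equally spaced points. Let $V$ be uniform
on $[0,1)$ and independent of $U$. Put $h_k:=m^{-k-V}$ and
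\begin{equation}\label{eq:series}
X_t:=\sum_{k\in\Z}h_k^{-H}\,[\varphi(U_k+th_k)-\varphi(U_k)] .
\end{equation}
We also write $\Delta_k:=W(U_k+h_k)-W(U_k)$. This does not depend on the
representative of $U_k$ modulo $P$.

\begin{lemma}\label{lem:series}
Almost surely, the series (\ref{eq:series}) converges locally uniformly and
$\Delta_k=0$ for all large $k$. The process $X$ is $H$-sssi.
\end{lemma}

\pf Since $\varphi$ is bounded, the terms with $k<0$ are dominated by a
convergent geometric series. Fix $T\ge1$. The probability that $W$ has a jump
in $(U_k,U_k+Th_k]$ is at most $nTm^{-k}/P$. By the Borel--Cantelli lemma
there is no such jump for all large $k$. For these $k$ we have $\Delta_k=0$,
and the $k$th term equals $\sigma th_k^{1-H}$ for $t\le T$. This is zero if
$H>1$ and summable over $k\ge0$ if $H<1$.

The process $(X_{u+t}-X_u,t\ge0)$ is obtained by replacing $U$ with
$U+(uh_k)_{k\in\Z}$. Given $V$, this is a translation of $G$, so the
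increments are stationary. For $c>0$, write $V-\log_mc=N+V'$ with $N\in\Z$ and
$V'\in[0,1)$. The process $(c^{-H}X_{ct},t\ge0)$ is obtained by replacing $V$
with $V'$ and $U_k$ with $U_{k-N}$. The variable $V'$ is uniform. The shift of
the index is a continuous automorphism of $G$, so it preserves Haar measure.
Thus the new pair has the same law as $(V,U)$.
\endpf

For large $m$, the value of $X_1$ will be governed by the largest $k$ with
$\Delta_k\ne0$. The next lemma lets us prescribe this term.

\begin{lemma}\label{lem:lead}
Let $O$ be a nonempty open subset of $(\R/P\Z)\times(0,L)$, and suppose that
$m>1+n(1+L/P)$. Then for some $k$,
$$
\P\big((U_k,h_k)\in O\mbox{ and }\Delta_j=0\mbox{ for all }j>k\big)>0 .
$$
\end{lemma}

\pf The pair $(U_k,h_k)$ has a positive density on
$(\R/P\Z)\times(m^{-k-1},m^{-k})$. So for some $k$ it falls in $O$ with
positive probability. Condition on a value of this pair in $O$. For $j\ge1$
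the possible values of $U_{k+j}$ are spaced $Pm^{-j}$ apart, and
$h_{k+j}<Lm^{-j}$. A given jump of $W$ therefore lies in
$(U_{k+j},U_{k+j}+h_{k+j}]$, modulo $P$, for at most $1+L/P$ of the $m^j$
values. Hence the conditional probability that $\Delta_{k+j}\ne0$ for some
$j\ge1$ is at most $n(1+L/P)/(m-1)<1$.
\endpf

\section{Digits and the case $H>1$}\label{sec:big}

In this section we prove Theorem~\ref{th:big}(ii). One period of $\varphi$ is
cut into $m$ cells. The first and last cells are placed at heights which
produce the desired value of $Q$. All the other cells are lifted far above
these two, and far from each other. Because $H>1$, the finer scales are too
small to disturb this arrangement.

\begin{lemma}\label{lem:big}
Let $H>1$ and $R>0$, and let $J$ be a nonempty open interval. There is an
$H$-sssi process such that
$$
S\cap J\ne\emptyset\qquad\mbox{and}\qquad S\subseteq J\cup\{x:|x|\ge R\}.
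$$
\end{lemma}

\pf Pick a nonzero $q\in J$, and increase $R$ if necessary so that $|q|\le R$.
Let $m\ge4$, $P=m$ and $\sigma=0$. Let $\varphi=d_i$ on $[i,i+1)$ for
$0\le i\le m-1$, where
$$
d_0:=0,\qquad d_{m-1}:=q\,m^H,\qquad
d_i:=4R\,m^{H-1}(m+i)\quad(1\le i\le m-2).
$$
These numbers are distinct, and any two differ by at most $9Rm^H$.

Represent each $U_k$ in $[0,m)$, so that $U_k$ is $m$ times the fractional
part of $U_{k+1}$. Call $k$ {\em active} if $(U_k,U_k+h_k]$ contains an
integer. Since $h_k=mh_{k+1}$,
\begin{equation}\label{eq:active}
k+1\mbox{ is not active}\quad\Longleftrightarrow\quad U_k+h_k<m .
\end{equation}
Every negative $k$ is active. By the proof of Lemma~\ref{lem:series}, there is
a.s.\ a largest active index $K$. Put $i:=\lfloor U_K\rfloor$ and
$j:=\lfloor U_K+h_K\rfloor$. By (\ref{eq:active}) we have $0\le i<j\le m-1$,
and clearly
$$
j-i-1<h_K<j-i+1\le m .
$$
The terms of $X_1$ with $k>K$ vanish, so
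$$
X_1=\frac{d_j-d_i+e}{h_K^H},\qquad\mbox{where}\quad
|e|\le9Rm^H\sum_{r\ge1}m^{-rH}\le18R .
$$
There are three cases.
\begin{enumerate}
\item[(a)] If $(i,j)=(0,m-1)$, then $m-2<h_K<m$ and $d_j-d_i=qm^H$. So
$|X_1-q|\le\delta_m$, where $\delta_m$ is deterministic and tends to $0$ as
$m\to\infty$.
\item[(b)] If exactly one of $i,j$ lies in $\{0,m-1\}$, then
$|d_j-d_i|\ge3Rm^H$. So $|X_1|\ge3R-18Rm^{-H}$ for large $m$.
\item[(c)] Otherwise $d_j-d_i=4Rm^{H-1}(j-i)$, while
$h_K^H\le m^{H-1}h_K\le2m^{H-1}(j-i)$. So $X_1\ge2R-9Rm^{1-H}$ for large $m$.
\end{enumerate}
Take $m$ so large that $[q-\delta_m,q+\delta_m]\subseteq J$ and the lower
bounds in (b) and (c) exceed $R$. This gives the required inclusion.

It remains to see that (a) has positive probability. Since $h_{-1}$ has a
positive density on $(1,m)$, the event
$\{U_{-1}<1,\ m-1<U_{-1}+h_{-1}<m\}$ has positive probability. On this event
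$0$ is not active, by (\ref{eq:active}). If $k$ is not active then
$U_k+h_k<m$, so $k+1$ is not active either. Hence $K=-1$ and (a) holds.
\endpf

\noindent{\sc Proof of Theorem}~\ref{th:big}(ii): Choose $R$ with
$\{x:|x|\ge R\}\subseteq F$. Apply Lemma~\ref{lem:big} to each open interval
$J\subseteq F$ with rational endpoints. Mix the resulting processes, including
also the zero process if $0\in F$. The support of the mixture is a closed
subset of $F$ which meets every such $J$. So it contains $\overline{\intr F}$.
It also contains $0$ if $F$ does, and therefore equals $F$.
\endpf

\section{Staircases and the case $H<1$}\label{sec:small}

When $H<1$, the estimate in case (c) above fails, so we use a different
device. A descending staircase has no positive increments, and a small upward
drift makes it periodic. Near the edge of each stair we cut a notch, whose
bottom lies below the later path only for a controlled range of lags.

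\begin{lemma}\label{lem:small}
Let $0<H<1$ and $0<a<b$, and let $J\subseteq(0,\infty)$ be a nonempty open
interval. There is an $H$-sssi process such that $S$ meets both $J$ and
$[b,\infty)$, and
$$
S\subseteq(-\infty,a]\cup J\cup[b,\infty).
$$
\end{lemma}

\pf Pick $q\in J$ and put $M:=\max(2q,b+1)$. Choose $0<\eps<\min(a,q,1/2)$ so
small that
\begin{equation}\label{eq:band}
\left[\frac{q-\eps}{(1+\eps)^H}-\eps,\ \frac{q+\eps}{(1-\eps)^H}+\eps\right]
\subseteq J .
\end{equation}
Choose $P>4$ with $6MP^{-H}\le\eps$. Finally choose $m>7$ with
$$
m^{-H}\le1/2,\qquad m^{H-1}\le1/2,\qquad 2M/(m^H-1)\le\eps .
$$
One notched stair is given by
$$
w(x):=\begin{cases}
M,&x<0,\\
0,&0\le x<\eps,\\
M,&\eps\le x<1,\\
q,&1\le x<1+\eps,\\
0,&x\ge1+\eps .
\end{cases}
$$
For $j\in\Z$ let $W(x):=w(x-jP)-jM$ on $I_j:=[jP-P/2,\,jP+P/2)$, and let
$\sigma:=M/P$. Then $\varphi(x)=W(x)+\sigma x$ has period $P$ and takes values
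in $[-M/2,3M/2]$. The function $W$ has four jumps in each period.

Distinct values of $W$ differ by at least $q$. Also $W\ge-jM$ on $I_j$, and
$W\le-jM$ to the right of $I_j$. So a positive increment of $W$ can occur only
within a single $I_j$, and it must start in the notch $[jP,jP+\eps)$. For
$h>0$, the increment $\Delta=W(x+h)-W(x)$ is therefore either zero or of one
of the following types:
\begin{enumerate}
\item[(a)] $\Delta\le-q$;
\item[(b)] $\Delta=M$ and $h<1$;
\item[(c)] $\Delta=q$ and $|h-1|<\eps$.
\end{enumerate}
Moreover $|\Delta|\le2M$ whenever $h\le P$.

Let $X$ be given by (\ref{eq:series}). The terms of $X_1$ with $h_k>P$
contribute at most $2M\sum_{h_k>P}h_k^{-H}\le4MP^{-H}$ in absolute value. The
drift in the other terms contributes
$\sigma\sum_{h_k\le P}h_k^{1-H}\le2MP^{-H}$. Hence
$$
X_1=\sum_{k:\,h_k\le P}\Delta_kh_k^{-H}+e_1,\qquad|e_1|\le\eps .
$$
If every $\Delta_k$ in this sum vanishes, then $X_1\le\eps<a$. Otherwise let
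$K$ be the largest index with $\Delta_K\ne0$. Then
$$
X_1=\frac{\Delta_K+e_2}{h_K^H}+e_1,\qquad
|e_2|\le2M\sum_{r\ge1}m^{-rH}\le\eps .
$$
If $\Delta_K$ is of type (a), then $X_1\le\eps<a$. If it is of type (b), then
$X_1\ge M-2\eps\ge b$. If it is of type (c), then $X_1$ lies in the closed
interval (\ref{eq:band}). This proves the inclusion.

Apply Lemma~\ref{lem:lead}, with $L=2$, to the open sets
$$
\{(x,h):0<x<\eps<x+h<1\}\quad\mbox{and}\quad
\{(x,h):0<x<\eps,\ 1<x+h<1+\eps\}.
$$
It shows that types (b) and (c) both have positive probability.
\endpf

\noindent{\sc Proof of Theorem}~\ref{th:small}(ii): Choose $0<a<b$ with
$\R\setminus F\subseteq(a,b)$. We first need a process which covers the
negative axis. Let $Y$ be the series (\ref{eq:series}) with $m=2$, $P=1$ and
$\varphi(x)=x-\lfloor x\rfloor$. The $k$th term of $Y_1$ is at most
$\min(h_k,1)\,h_k^{-H}$, and these bounds sum to at most a constant $C=C(H)$.
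For each $k\ge0$, with positive probability $(U_k,U_k+h_k]$ contains an
integer. On that event the $k$th term is $(h_k-1)h_k^{-H}$, so
$Y_1\le C-2^{kH}$. Thus $S(Y)$ lies in $(-\infty,C]$ and is unbounded below.
If $\xi$ is independent of $Y$ and uniform on $(0,a/C)$, then
$$
(-\infty,0]\subseteq S(\xi Y)\subseteq(-\infty,a] .
$$

Now mix $\xi Y$ with the processes given by Lemma~\ref{lem:small} for all open
intervals $J\subseteq F\cap(0,\infty)$ with rational endpoints. The support of
the mixture is a closed subset of $F$ which contains $(-\infty,0]$ and meets
every such $J$. So it equals $\overline{\intr F}=F$.
\endpf

The staircase treats rises and falls quite differently. One might suspect that
for $H<1$ the support of a symmetric process is still connected. It need not
be, even when the covariance is that of fractional Brownian motion.

\begin{proposition}
Let $0<H<1$. There is an $H$-sssi process with $X\ed-X$ such that $1\notin S$
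and $S$ meets both $(0,1)$ and $(1,\infty)$. It satisfies $\E|X_1|^r<\infty$
for $0<r<1/H$. In particular, for $H<1/2$ its covariance is a multiple of that
of fractional Brownian motion.
\end{proposition}

\pf Let $p:=1/H$. We first choose $d_0<\cdots<d_4$ so that the ten numbers
$(d_j-d_i)^p$, $i<j$, are linearly independent over the rationals. For
integers $n_{ij}$, not all zero, the function $\sum n_{ij}(d_j-d_i)^p$ is real
analytic on the connected set $\{d_0<\cdots<d_4\}$. Its mixed derivative in
$d_i$ and $d_j$ is $-n_{ij}\,p(p-1)(d_j-d_i)^{p-2}$. So it does not vanish
identically, and its zero set is null. Almost every choice of the $d_i$
therefore works.

By Kronecker's theorem, after multiplying all the $d_i$ by a positive constant
we may assume that $(d_j-d_i)^p$ is within $1/20$ of $\Z+1/2$ when
$j-i\in\{1,4\}$, and within $1/20$ of $\Z$ when $j-i\in\{2,3\}$. Let $\varphi$
have period 1 and equal $d_i$ on $[i/5,(i+1)/5)$.

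Suppose that $\Delta:=\varphi(x+h)-\varphi(x)\ne0$, and that $x$ and $x+h$ lie
in the cells $i<j$ in some order. If $j-i\in\{1,4\}$, then $h$ is at distance
at least $1/10$ from $\Z+1/2$. If $j-i\in\{2,3\}$, then $h$ is at distance at
least $1/5$ from $\Z$. In both cases $\big|h-|\Delta|^p\big|\ge1/20$. Since
$\Delta$ takes finitely many values, there is a $\kappa>0$ such that
$|\Delta|h^{-H}\notin(1-\kappa,1+\kappa)$ for all $x$ and all $h>0$.

Define $X$ by (\ref{eq:series}), with $\sigma=0$. If every $\Delta_k$
vanishes, then $X_1=0$. Otherwise let $K$ be the largest index with
$\Delta_K\ne0$. Then
$$
X_1=\Delta_Kh_K^{-H}(1+e),\qquad|e|\le C/(m^H-1),
$$
where $C$ depends only on the $d_i$. So for large $m$, the variable $|X_1|$
avoids a neighborhood of 1. There are bounded nonempty open sets of pairs
$(x,h)$ on which $|\Delta|h^{-H}$ lies in $(0,1/2)$ and in $(2,\infty)$
respectively. For large $m$, Lemma~\ref{lem:lead} then shows that the law of
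$|X_1|$ charges both $(0,1)$ and $(1,\infty)$. Multiplying $X$ by an
independent fair sign makes it symmetric.

Finally, $|X_1|$ is at most a constant times $m^{KH}$, and
$\P(K=k)\le5m^{-k}$. This gives the moments. A centered $H$-sssi process with
finite variance has $\E(X_t-X_s)^2=|t-s|^{2H}\,\E X_1^2$, which determines its
covariance.
\endpf

\section{Restrictions on the support}\label{sec:restr}

We begin with the case $H<1$, where a counting argument suffices.

\medskip
\noindent{\sc Proof of Theorem}~\ref{th:small}(i): Suppose that
$\P(0<X_1<b)=0$ for some $b>0$. We show that $X_1=0$ a.s. The same conclusion
for $-X$ then gives the theorem. Almost surely, for all integers $0\le i<j$,
\begin{equation}\label{eq:forbid}
X_j-X_i\notin\big(0,\,b(j-i)^H\big).
\end{equation}

Suppose first that $p:=\P(-L\le X_1\le-\eps)>0$ for some $0<\eps<L$. Choose an
integer $r$ with $br^H>2L$. Call a nonnegative multiple $i$ of $r+1$ {\em
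good} if $-L\le X_{i+1}-X_i\le-\eps$. If $i<j$ are good and $|X_j-X_i|\le L$,
then
$$
X_j-X_{i+1}\le2L<b(j-i-1)^H .
$$
By (\ref{eq:forbid}), $X_j\le X_{i+1}\le X_i-\eps$. Thus the values of $X$ at
distinct good times differ by at least $\eps$.

Choose $M$ with $\P(|X_1|>M)\le p/2$. The number of good $i\le n$ with
$|X_i|\le Mn^H$ is at most $1+2Mn^H/\eps$. But its expectation is at least
$(p/2)\,n/(r+1)$. Since $H<1$, this is impossible for large $n$. Hence
$X_1\ge0$ a.s.

Now suppose that $p:=\P(X_1>\eps)>0$ for some $\eps>0$. Let $N$ be the number
of $i\in\{0,\ldots,n-1\}$ with $X_{i+1}-X_i>\eps$. Then $\E N=pn$ and
$N\le n$, so $\P(N\ge pn/2)\ge p/2$. All increments are nonnegative, so
$X_n\ge\eps N$. By scaling, $\P(X_1\ge\eps pn^{1-H}/2)\ge p/2$ for every $n$,
which is absurd.
\endpf

For $H\ge1$ we study the graph. Given a measurable $f:[0,1]\to\R$, let $\mu_f$
be the image of Lebesgue measure under $t\mapsto(t,f(t))$. Write $\HH$ for
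one-dimensional Hausdorff measure in the plane. Projection on the time axis
does not increase length, so
\begin{equation}\label{eq:dom}
\mu_f(A)\le\HH(A)\qquad\mbox{for every Borel set }A\subseteq\R^2 .
\end{equation}
When $f$ is the path of $X$ on $[0,1]$, write $\mu$ for $\mu_f$ and $\Gamma$
for its closed support. Almost surely,
\begin{equation}\label{eq:chords}
\frac{y-x}{(t-s)^H}\in S\qquad\mbox{for all }(s,x),(t,y)\in\Gamma
\mbox{ with }s<t .
\end{equation}
Indeed, the pairs of points of the plane with $s<t$ and ratio outside $S$ form
an open set. By (\ref{eq:occ}) this set is a.s.\ null for $\mu\otimes\mu$, so
it is disjoint from $\Gamma\times\Gamma$.

We use three facts from geometric measure theory. Here $B(z,r)$ is a closed
disc, and a Lipschitz or $C^1$ curve is the image of a map $\R\to\R^2$ of that
class.
\begin{enumerate}
\item[(1)] A Lipschitz curve is covered, up to an $\HH$-null set, by countably
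many $C^1$ curves.
\item[(2)] If $\nu$ is a finite Borel measure, $\lambda>0$, and
$\limsup_{r\to0}\nu(B(z,r))/(2r)\ge\lambda$ at every point $z$ of a Borel set
$A$, then $\nu(A)\ge\lambda\HH(A)$.
\item[(3)] Let $A$ be a Borel set with $\HH(A)<\infty$. Suppose that at
$\HH$-almost every $z\in A$ we have $\limsup_{r\to0}\HH(A\cap B(z,r))/r>0$,
and there is a line through $z$ such that $\HH(A\cap B(z,r)\setminus C)=o(r)$
for every open double cone $C$ with vertex $z$ around that line. Then $A$ is
covered, up to an $\HH$-null set, by countably many Lipschitz curves.
\end{enumerate}
Fact (1) follows from Theorem 7.4 of Mattila \cite{M95}. Facts (2) and (3) are
contained in Theorems 6.9 and 15.19 of the same book.

\begin{defn}
Call $f$ {\em tame} if there are countably many disjoint measurable sets $E_j$
covering almost all of $[0,1]$, and $C^1$ functions $g_j$ defined on open
intervals containing $E_j$, such that $f=g_j$ on $E_j$. In that case put
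$Df:=g_j'$ on $E_j$.
\end{defn}

As $h\downarrow0$, the set of $t\in E_j$ with $t+h\notin E_j$ has measure
tending to zero. So for tame $f$,
\begin{equation}\label{eq:deriv}
\frac{f(t+h)-f(t)}{h}\to Df(t)\quad\mbox{in Lebesgue measure as }
h\downarrow0 .
\end{equation}

\begin{lemma}\label{lem:tame}
If $\mu_f$ is carried by countably many Lipschitz curves, then $f$ is tame.
\end{lemma}

\pf By fact (1) and (\ref{eq:dom}), $\mu_f$ is carried by countably many $C^1$
curves $u\mapsto(\tau(u),\zeta(u))$. For each of them the set
$\tau(\{\tau'=0\})$ has Lebesgue measure zero. So the part of the curve where
$\tau'=0$ is $\mu_f$-null. Each component of $\{\tau'\ne0\}$ is mapped onto
the graph of a $C^1$ function on an open interval. List all these functions as
$g_1,g_2,\ldots$, and let $E_j$ be the set of $t$ for which $j$ is the first
index with $f(t)=g_j(t)$.
\endpf

\noindent{\sc Proof of Theorem}~\ref{th:one}: Suppose that $S$ is disjoint
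from $(c-\eta,c+\eta)$ for some $c\in\R$ and $\eta>0$. By (\ref{eq:chords}),
almost surely
$$
|(y-ct)-(x-cs)|\ge\eta\,|t-s|\qquad\mbox{for all }(s,x),(t,y)\in\Gamma .
$$
So the map $(t,x)\mapsto x-ct$ is injective on $\Gamma$ and has a Lipschitz
inverse. Extending this inverse to $\R$ shows that $\Gamma$ lies on a
Lipschitz curve. By Lemma~\ref{lem:tame} the path is a.s.\ tame.

Fix $r>0$. By (\ref{eq:deriv}), almost surely
$$
Z_h(t):=\frac{(X_{t+rh}-X_t)-r(X_{t+h}-X_t)}{h}\to0
$$
in measure on $[0,1/2]$ as $h\downarrow0$. Hence
$\E\int_0^{1/2}\min(1,|Z_h(t)|)\,dt\to0$ by bounded convergence. But for all
$t$ and $h$, the variable $Z_h(t)$ has the law of $X_r-rX_1$. So $X_r=rX_1$
a.s., and $X$ is linear.
\endpf

For $H>1$ the same regularity holds with no assumption on $S$. We postpone the
proof of this to the end of the section.

\begin{lemma}\label{lem:rect}
If $X$ is $H$-sssi with $H>1$, then its path on $[0,1]$ is almost surely tame.
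\end{lemma}

\noindent{\sc Proof of Theorem~\ref{th:big}(i) assuming Lemma}~\ref{lem:rect}:
The quotient $(X_{t+h}-X_t)/h$ has the law of $h^{H-1}X_1$, which tends to
zero with $h$. Comparing with (\ref{eq:deriv}) by bounded convergence, we find
that almost surely $DX=0$ almost everywhere.

Fix a tame path with this property which also satisfies (\ref{eq:chords}).
After discarding null sets, we may assume that every $t\in E_j$ is a density
point of $E_j$, with $g_j'(t)=0$ and $(t,X_t)\in\Gamma$. Take $s\in E_i$ and
$t\in E_j$ with $s<t$, and suppose that $q:=Q(s,t)\ne0$. We claim that
$q\in\intr S$.

The function
$$
\Phi(u,v):=\frac{g_j(v)-g_i(u)}{(v-u)^H}
$$
is $C^1$ near $(s,t)$. At that point
$\partial_u\Phi=-\partial_v\Phi=Hq/(t-s)\ne0$. The implicit function theorem
gives a $C^1$ function $\psi$ near $(s,q)$ such that
$$
\Phi(u,\psi(u,y))=y,\qquad\psi(s,q)=t,\qquad\partial_u\psi(s,q)=1 .
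$$
Choose $0<\delta<(t-s)/3$ so small that $1/2\le\partial_u\psi\le3/2$ whenever
$|u-s|\le\delta$ and $|y-q|\le\delta$, and so that
$$
|E_i\cap[s-\delta,s+\delta]|\ge\delta,\qquad
|[t-2\delta,t+2\delta]\setminus E_j|<\delta/2 .
$$
For all $y$ close enough to $q$ we have $|\psi(s,y)-t|\le\delta/2$. Then
$\psi(\cdot,y)$ maps $E_i\cap[s-\delta,s+\delta]$ onto a subset of
$[t-2\delta,t+2\delta]$ of measure at least $\delta/2$. This subset must meet
$E_j$. Thus $y=Q(u,v)$ for some $u\in E_i$ and $v\in E_j$ with $u<v$, and
$y\in S$ by (\ref{eq:chords}). This proves the claim.

So almost surely $Q(s,t)\in\{0\}\cup\intr S$ for almost every $(s,t)$. By
(\ref{eq:occ}), $\P(X_1\in\{0\}\cup\intr S)=1$, and therefore
$S\subseteq\{0\}\cup\overline{\intr S}$.
\endpf

The proof of Lemma~\ref{lem:rect} rests on the fact that, for $H\ne1$, the
slopes of chords drift with the scale. So chords of moderate slope are rare.
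The integral which expresses this is a conical energy of the kind studied by
Chang and Tolsa \cite{CT20} and related to rectifiability by D\c{a}browski
\cite{D22}. We need only the classical facts above.

\medskip
\noindent{\sc Proof of Lemma}~\ref{lem:rect}: Fix $t\in(0,1)$ and put
$z:=(t,X_t)$. For $0<\alpha<\beta$, let $T$ be the set of $s\in[0,1]$,
$s\ne t$, with $\alpha\le|X_s-X_t|/|s-t|\le\beta$. Then
$$
\E\int_T\frac{ds}{|s-t|}\le
2\,\E\int_0^\infty\one_{\{\alpha\le h^{H-1}|X_1|\le\beta\}}\,\frac{dh}{h}
\le\frac{2\log(\beta/\alpha)}{H-1}.
$$
So the integral over $T$ is a.s.\ finite, and therefore
$|T\cap[t-r,t+r]|=o(r)$. A point $(s,X_s)\in B(z,r)$ with
$|X_s-X_t|>\beta|s-t|$ has $|s-t|\le r/\beta$, so such points have total
$\mu$-measure at most $2r/\beta$. Let $\beta\to\infty$ and $\alpha\to0$ along
sequences. We obtain, almost surely,
\begin{equation}\label{eq:tangent}
\mu\big(B(z,r)\setminus\{(s,x):|x-X_t|<\alpha|s-t|\}\big)=o(r)
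\qquad\mbox{for every }\alpha>0 .
\end{equation}

Next let $\theta_h$ be the fraction of $s\in(t,t+h)$ with $|X_s-X_t|\le h$.
Then $\theta_h\le1$, and $\E\theta_h\ge\P(|X_1|\le h^{1-H})\to1$ as
$h\downarrow0$. So $\theta_h\to1$ a.s.\ along some sequence. For $h<1-t$ we
have $\mu(B(z,2h))\ge h\theta_h$. Thus almost surely
\begin{equation}\label{eq:density}
\limsup_{r\to0}\frac{\mu(B(z,r))}{2r}\ge\frac14 .
\end{equation}

By Fubini's theorem, for almost every path there is a Borel set $A$ of full
$\mu$-measure at all of whose points (\ref{eq:tangent}) and (\ref{eq:density})
hold. By (\ref{eq:dom}) and fact (2), every Borel set $B$ satisfies
$$
\mu(B)\le\HH(A\cap B)\le4\mu(B).
$$
Hence $A$ meets the hypotheses of fact (3), with a horizontal line at each
point. By (\ref{eq:dom}) again, $\mu$ is carried by countably many Lipschitz
curves, and Lemma~\ref{lem:tame} applies.
\endpf

\end{document}
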